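\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\ba}{\mathbf a}
\newcommand{\bA}{\mathbf A}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}

\begin{document}
\title[A normal form for the gradient NLW]{A normal form proof of well-posedness for the gradient NLW on a curved background in $4+1$ dimensions}
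\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp local well-posedness theorem of Geba and Tataru for the gradient nonlinear wave equation with nonsmooth coefficients in $4+1$ dimensions. Their multiscale wave packet decomposition is replaced by one integration by parts, based on a bilinear multiplier which localizes only the angle between two interacting frequencies.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the low regularity Cauchy problem for a semilinear wave equation with rough coefficients. Its model is the flat equation in $\R^{n+1}$,
\begin{equation}\label{flat}
\Box u=q^{ij}(u)\,\p_iu\,\p_ju ,
\end{equation}
where the $q^{ij}$ are smooth, indices run from $0$ to $n$, and $\p_0=\p_t$. On a curved background this becomes
\begin{equation}\label{eq}
\Box_gu=q^{ij}(u)\,\p_iu\,\p_ju,\qquad \Box_g=g^{ij}(t,x)\p_i\p_j ,
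\end{equation}
and if $g$ is allowed to depend on $u$ one arrives at a quasilinear equation. We take $g$ real, symmetric and bounded, with $g^{00}=1$. Hyperbolicity means that the spatial matrix $h^{jk}=g^{0j}g^{0k}-g^{jk}$ is uniformly positive definite. The data are
\begin{equation}\label{data}
(u,\p_tu)|_{t=0}=(u_0,u_1)\in H^s\times H^{s-1}.
\end{equation}

For \eqref{flat} the threshold for local well-posedness is $\max\{\frac n2,\frac{n+5}4\}$; see Lindblad \cite{L} for counterexamples, Foschi--Klainerman \cite{FK} for $n=4$, and Tataru \cite{T1} for higher dimensions. For the quasilinear equation, Smith--Tataru \cite{ST} obtained sharp results when $n=2,3$. When $n=4$, an iteration for \eqref{eq} based on Strichartz estimates requires $s>\frac52$. Geba and Tataru \cite{GT} recovered the missing quarter of a derivative, and their function spaces were later applied to wave maps in \cite{G,GJT}. We know of no other proof of their theorem, which reads as follows.

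\begin{theorem}\label{main}
Let $n=4$, $\p^2g\in L^2L^\infty$ and $\frac94<s\le3$. For each $R$ there is $T>0$ such that, for data of norm at most $R$, the problem \eqref{eq}, \eqref{data} has a solution with $(u,\p_tu)\in C([-T,T];H^s\times H^{s-1})$. The solution is unique in the class $X_T$ of Definition~\ref{defX}, and it is a Lipschitz function of the data.
\end{theorem}

\begin{remark}
The bound $s\le3$ appears in the linear lemmas of \cite{GT}, though not in the statement of the theorem there. It cannot be removed, even for $q=0$. The function $\gamma(y)=\sum_{k\ge1}k^{-2}8^{-k}\cos(2^ky)$ is $C^3$, but for $s>3$ it is not $H^s$ on any interval. For small $\delta>0$ put
\[
\varrho=\delta e^{-1/t^2}\gamma(x_1-t),\qquad u=\tfrac12(t^2+x_2^2)+\varrho,\qquad \Box_g=\Box-(\Box\varrho)\,\p_2^2,
\]
where $\Box=\p_t^2-\Delta$. Since $\Box\varrho$ involves only $\gamma$ and $\gamma'$, we have $\p^2g\in L^\infty$. Also $\Box_gu=0$, and $u$ has smooth data. Cut off the data outside a large ball. By finite speed of propagation the resulting solution equals $u$ near $x=0$ for $|t|\le 1$, so it leaves $H^s$ instantly for every $s>3$.
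\end{remark}

The difficulty lies in the interaction of a high frequency $\la$ with a low frequency $\mu$. Waves which meet at an angle $\alpha$ produce an output at distance $d=\alpha^2\mu$ from the characteristic cone, and one has to exploit this oscillation down to $\alpha=\mu^{-1/2}$. A fixed angular cutoff is unsuitable, because its commutator with the equation has size $\alpha^{-1}$. In \cite{GT} the cutoffs are therefore transported along Hamilton flows at all scales, and are handled with an anisotropic pseudodifferential calculus.

Here we localize only the angle \emph{between} the two frequencies. Two rays through the same point with nearly the same direction bend in nearly the same way, so the two large commutators cancel (Lemma~\ref{symbols}(a)). Nothing has to be transported, and we can divide by the resonance function as in the flat case. A second simplification is that the main estimate sees only the $C^{1/4}$ norm of $q(u)$. Hence we need no algebra property or Moser estimate for the solution space.

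Several ingredients come from \cite{GT}: the splitting into half-waves, the use of Bernstein's inequality in a sector together with the $L^2L^6$ estimate, and the idea of inverting a symbol of size $\alpha^2\mu$ and integrating by parts. The relation $d=\alpha^2\mu$ is standard in the flat theory \cite{FK,Tao}. Division by the resonance function is Shatah's normal form method \cite{Sh}; for variable coefficient normal forms under a null condition see \cite{AIT}. Our spaces are Bourgain's \cite{B}, defined by conjugation with the linear flow as in \cite{GTV}, and we separate variables in symbols in the manner of \cite{CM}. The only deep result we quote is Tataru's Strichartz estimate \cite{T2}, which is an input to \cite{GT} as well.

Section~\ref{spaces} sets up the linear flow and the spaces. In Section~\ref{stri} we carry out the fixed point argument and reduce the theorem to the trilinear bound \eqref{tri}. Section~\ref{angular} contains the multiplier estimates, and \eqref{tri} is proved in Section~\ref{last}.

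\section{The function spaces}\label{spaces}

Fix $0<\ep<\min\{s-\frac94,\frac14\}$. We work on $J=[-1,1]$ and write $L^pL^r=L^p(J;L^r(\R^4))$. The symbols $\|\cdot\|_r$ and $\langle\cdot,\cdot\rangle$ refer to $\R^4$, and an operator is $O(K)$ if its norm on $L^2(\R^4)$ is $\lesssim K$. From now on the indices $j,k$ in $g^{0j}$, $g^{jk}$, $\p_j$ are spatial. Our hypotheses imply that $g$ is Lipschitz and that
\[
\kappa(t)=1+\|\p^2g(t)\|_\infty\in L^2(J).
\]

The parameters $\la,\mu,\nu,d\ge1$ are dyadic. Let $1=\sum s_\la(|\xi|)$ be a Littlewood--Paley partition, with $s_\la(r)=\varphi(r/\la)$ supported in $[\la/2,2\la]$ for $\la\ge2$. Let $\tilde s_\la$ be a similar cutoff, equal to $1$ on $[\la/3,3\la]$ and supported in $[\la/4,4\la]$. The corresponding spatial multipliers are $S_\la$ and $\tilde S_\la$, and $\La=(1-\Delta)^{1/2}$.

Our symbols depend on $(t,x)$ only through $g$. If $b(g,y)$ is smooth in $g$ near the closure of the range of the metric, then a cutoff and a Fourier series in $g$ give
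\begin{equation}\label{sep}
b(g(t,x),y)=\sum_kc_k(t,x)\,b_k(y),\qquad c_k=e^{i\delta k\cdot g(t,x)} .
\end{equation}
The $b_k$ inherit the support, homogeneity and smoothness of $b$ in $y$, with bounds that decay rapidly in $k$. Up to a factor $\langle k\rangle^2$, each $c_k$ is a \emph{coefficient}, by which we mean a function $c$ with
\[
|c|+|\p c|\lesssim1,\qquad |\p^2c|\lesssim\kappa(t).
\]
So an estimate which is linear in $b$ need only be proved for one product $c(t,x)b(y)$.

A \emph{$\la$-symbol} is a scalar or matrix valued function $b(g(t,x),\xi/\la)$, where $b$ is supported in a fixed annulus in its second argument and is smooth with uniform bounds. Its left quantization $\Op(b)$ is bounded on every $L^r$, and
\begin{equation}\label{calc}
\begin{aligned}
[f,\Op(b)]&=O(\la^{-1}\|\nabla_xf\|_\infty),& [\p_t,\Op(b)]&=O(1),\\
\Op(b)\Op(b')&=\Op(bb')+O(\la^{-1}),& \Op(b)^*&=\Op(b^*)+O(\la^{-1}).
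\end{aligned}
\end{equation}
Indeed, if $b$ does not depend on $g$, the kernel of $\Op(b)$ is an $L^1$ normalized bump of width $\la^{-1}$. This gives the $L^r$ bound and the first relation. The general case and the other relations then follow from \eqref{sep}.

In terms of $\bu=(\bu_1,\bu_2)=(\La^su,\La^{s-1}\p_tu)$, the equation $\Box_gu=F$ becomes
\[
\p_t\bu=\bA\bu+(0,\La^{s-1}F),\qquad
\bA=\begin{pmatrix}0&\La\\-\La^{s-1}g^{jk}\p_j\p_k\La^{-s}&-2\La^{s-1}g^{0j}\p_j\La^{1-s}\end{pmatrix}.
\]
The principal symbol of $\bA$ is
\[
\ba=\begin{pmatrix}0&|\xi|\\ g^{jk}\xi_j\xi_k/|\xi|&-2ig^{0j}\xi_j\end{pmatrix}.
\]
For $\nu\ge2$ let $\bA_\nu$ be the quantization of $\ba s_\nu$, with $g$ smoothly truncated to spatial frequencies $\le\nu/8$. It does not depend on $s$, and
\begin{equation}\label{Anu}
\bA_\nu=\tilde S_\nu\bA_\nu\tilde S_\nu=\Op(\ba s_\nu)+O(1).
\end{equation}

\begin{lemma}\label{para}
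For $1\le s\le3$ we have $\bA=\sum_{\nu\ge2}\bA_\nu+\bR$ with $\bR=O(\kappa)$.
\end{lemma}

\begin{proof}
The entries of $\bA S_\nu$ are sums of terms $\La^{s-1}c\,\La^{1-s}\ell(D)S_\nu$, where $c$ is an entry of $g$ and $\ell$ has order one. Split $c=c_{lo}+c_{hi}$ by the truncation above, taking $c_{lo}=0$ if $\nu=1$. Then $\|\nabla_x^kc_{hi}\|_\infty\lesssim\nu^{k-2}\kappa$ for $k\le2$. By the Leibniz rule and interpolation, $c_{hi}S_\nu:L^2\to H^{s-1}$ has norm $\lesssim\nu^{s-3}\kappa$. So $c_{hi}$ contributes $O(\nu^{-1}\kappa)$, which is summable.

In the $c_{lo}$ term we commute $\La^{s-1}\tilde S_\nu$ past $c_{lo}$ and replace $\ell$ by its principal part. This produces $\bA_\nu$ and an $O(1)$ error. The error has input and output at frequency $\approx\nu$, so the sum of the errors is $O(1)$.
\end{proof}

Let $\bS(t,t')$ be the evolution operator of $\p_t\bu=\bA\bu$. For $s=1$ it is bounded and strongly continuous on $L^2$, by the classical energy theory for Lipschitz coefficients. By Lemma~\ref{para}, changing $s$ changes $\bA$ by $O(\kappa)$. Duhamel's formula therefore gives the same conclusion for all $1\le s\le3$.

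\begin{definition}\label{defX}
Write $H^\theta_t=H^\theta(\R;L^2(\R^4)^2)$. The \emph{wave} with profile $U\in H^{3/4}_t$ is
\[
\bu(t)=\bS(t,0)U(t).
\]
The \emph{dual wave} with profile $V\in H_t^{1/4-\ep}$ is
\[
\bv(t)=\bS(0,t)^*V(t).
\]
We say that $u\in X_T$ if $(\La^su,\La^{s-1}\p_tu)$ agrees with a wave for $|t|\le T$.
\end{definition}

For profiles in $H^1_t$, differentiation gives
\begin{equation}\label{prof}
(\p_t-\bA)\bu=\bS(t,0)\p_tU,\qquad(\p_t+\bA^*)\bv=\bS(0,t)^*\p_tV .
\end{equation}

Fix a real $\chi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ on $[-\frac14,\frac14]$. We use the following standard inequality for functions of one variable \cite[Lemma 2.1]{GTV}, which extends to Hilbert space valued functions by expansion in a basis:
\begin{equation}\label{gtv}
\Big\|\chi(t/\tau)\int_0^tG\,dt'\Big\|_{H_t^{3/4}}\lesssim\tau^\ep\|G\|_{H_t^{-1/4+\ep}},\qquad0<\tau\le1 .
\end{equation}

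\section{Strichartz estimates and the reduction to a trilinear bound}\label{stri}

\begin{theorem}[Tataru \cite{T2}]\label{str}
Let $n=4$ and $\p^2g\in L^1L^\infty$. If $\Box_gu=0$ and $t_0\in J$, then
\[
\||D_x|^{-5/6}\nabla_{t,x}u\|_{L^2L^6}\lesssim\|\nabla_{t,x}u(t_0)\|_2 .
\]
\end{theorem}

Define $p$ by $\frac1p=\frac34-\ep$.

\begin{corollary}\label{emb}
If $\|U\|_{H_t^{3/4}}\le1$, then the wave $\bu$ is bounded in $C(J;L^2)$, the function $\La^{-s}\bu_1$ is bounded in $C^{1/4}(J\times\R^4)$, and
\begin{equation}\label{se}
\|S_\la\bu\|_{L^2L^6}\lesssim\la^{5/6},\qquad\|S_\la\bu\|_{L^{2p}L^4}\lesssim\la^{5/8+\ep/2}.
\end{equation}
\end{corollary}

\begin{proof}
The first claim follows from $H^{3/4}(\R)\subset C^{1/4}(\R)$. By the same embedding, it is enough to check the H\"older bound for constant $U$. In that case $\p_t\bu_1=\La\bu_2$, so Bernstein's inequality gives
\[
\|\La^{-s}(\bu_1(t)-\bu_1(t'))\|_\infty\lesssim\sum_\la\la^{2-s}\min\{1,\la|t-t'|\}\lesssim|t-t'|^{1/4}.
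\]
In $x$ we use $H^s\subset C^{1/4}$.

The bound $\|S_\la\bS(t,t_0)\by\|_{L^2L^6}\lesssim\la^{5/6}\|\by\|_2$ holds for $s=1$ by Theorem~\ref{str} (by Bernstein's inequality if $\la=1$). It passes to other $s$ by Lemma~\ref{para} and Duhamel's formula. It passes to waves because $\bu=\int e^{it\tau}\bS(t,0)\hat U(\tau)\,d\tau$ with $\hat U\in L^1_\tau L^2_x$. Interpolation with $L^\infty L^2$ gives $\la^{5/8}$ in $L^{8/3}L^4$, while Bernstein's inequality gives $\la$ in $L^\infty L^4$. A second interpolation completes \eqref{se}.
\end{proof}

The factor $q(u)$ will be measured in the norm
\[
\|f\|_Z=\|f\|_{C^{1/4}(J\times\R^4)}+\|\nabla_xf\|_{L^\infty H^{s-1}} .
\]
The derivatives of $u$ are modelled by functions
\[
\phi=\La^{1-s}Q_1\bu,\qquad\psi=\La^{1-s}Q_2\bw,
\]
where $\bu,\bw$ are waves with profiles $U,W$, and $Q_1,Q_2$ are fixed rows of Fourier multipliers of order zero.

\begin{prop}\label{nonlin}
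The function $G(t)=\chi(t)\bS(0,t)(0,\La^{s-1}(f\phi\psi))$ satisfies
\[
\|G\|_{H_t^{-1/4+\ep}}\lesssim\|f\|_Z\|U\|_{H_t^{3/4}}\|W\|_{H_t^{3/4}} .
\]
\end{prop}

Here $G$ is well defined with values in $H^{1-s}$. Indeed, $f\phi\psi\in L^\infty L^2$, and $\La^{1-s}\bS\La^{s-1}$ is the evolution operator for $s=1$.

\begin{proof}[Proof of Theorem~\ref{main}]
Given a real profile $U$, put $u=\La^{-s}\bu_1$. Let $F$ be the right side of \eqref{eq}, with $\p_tu$ replaced by $\La^{1-s}\bu_2$, and let $G(U)=\chi\bS(0,t)(0,\La^{s-1}F)$. By Corollary~\ref{emb}, the chain rule and the usual Moser estimates in $H^s$, the maps $U\mapsto q^{ij}(u)$ are Lipschitz from bounded subsets of $H^{3/4}_t$ to $Z$. By Proposition~\ref{nonlin}, $G:H_t^{3/4}\to H_t^{-1/4+\ep}$ is then Lipschitz on bounded sets, and $G(0)=0$. In view of \eqref{gtv}, the map
\[
U\mapsto\chi(t)(\La^su_0,\La^{s-1}u_1)+\chi(t/\tau)\int_0^tG(U)\,dt'
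\]
is a contraction on a ball of radius $CR$ if $\tau=\tau(R)\le\frac12$ is small. Its fixed point is Lipschitz in the data and yields a solution for $|t|\le T=\tau/4$.

Suppose that two solutions in $X_T$ agree at a time $t_0$. Let $N$ be the quotient $H_t^{3/4}$ norm of the difference of their profiles on $[t_0-\delta,t_0+\delta]\cap[-T,T]$. Since $G$ is local in time, the same estimates give $N\lesssim\delta^\ep N$. Thus $N=0$ for small $\delta$, and uniqueness follows.
\end{proof}

The substance of Proposition~\ref{nonlin} is the next bound, in which $C_0$ is a large dyadic constant depending on $g$.

\begin{prop}\label{key}
Let $\bv$ be a dual wave whose profile $V$ is supported in $|t|\le\frac12$. Assume that $\|U\|_{H_t^{3/4}}$, $\|W\|_{H_t^{3/4}}$, $\|V\|_{H_t^{1/4-\ep}}$ and all $\|f_\la\|_{C^{1/4}}$ are at most $1$. Set
\[
u_\la=\la^{s-1}S_\la\phi,\qquad w=\mu^{s-1}S_\mu\psi,\qquad v_\la=\la^{1-s}\La^{s-1}\tilde S_\la\bv_2 .
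\]
Then, uniformly for finite sums over $\la\ge C_0\mu$,
\begin{equation}\label{tri}
\Big|\sum_\la\int\langle f_\la u_\la w,v_\la\rangle\,dt\Big|\lesssim\mu^{5/4+\ep}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{nonlin}]
Normalize the three norms on the right to $1$. By duality we must bound
\[
\int\langle\La^{s-1}(f\phi\psi),\bv_2\rangle\,dt
\]
for $\bv$ as in Proposition~\ref{key}. The Sobolev embedding in time gives $\|\bv\|_{L^{p'}L^2}\lesssim1$, so any part of $f\phi\psi$ which is bounded in $L^pH^{s-1}$ is acceptable.

Expand all three factors in frequency. The partial sums converge in $L^2L^2$, so it suffices to bound them uniformly. By symmetry we consider $S_\la\phi\,S_\mu\psi$ with $\mu\le\la$. Let $f_\la$ be the sum of the $S_\nu f$ with $\nu\le\max\{1,\la/C_0\}$.

{\bf Case 1:} the terms $S_\nu f$ not included in $f_\la$. Here $\nu\gtrsim\la$ and $\|S_\nu f\|_{L^\infty L^2}\lesssim\nu^{-s}$. By \eqref{se} and Bernstein's inequality, $\|S_\la\phi\|_{L^{2p}L^\infty}\lesssim\la^{3/8}$, and likewise for $\psi$. The product has frequency $\lesssim\nu$, so its $L^pH^{s-1}$ norm is $\lesssim\nu^{-1}(\la\mu)^{3/8}$. This is summable.

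{\bf Case 2:} $f_\la$ with $\la/C_0<\mu\le\la$. We put $f_\la$ in $L^\infty$ and the other two factors in $L^{2p}L^4$. By \eqref{se} the $L^pH^{s-1}$ norm is $\lesssim\la^{9/4+\ep-s}$, which is summable.

{\bf Case 3:} $f_\la$ with $C_0\mu\le\la$. The product has frequency in $[\la/3,3\la]$, so we may insert $\tilde S_\la$ in front of $\bv_2$. By \eqref{tri}, the sum over $\la$ is $\lesssim\mu^{1-s}\mu^{5/4+\ep}$. This is summable in $\mu$.
\end{proof}

\section{Half-waves and angular multipliers}\label{angular}

The eigenvalues of $\ba$ are $ia_\pm$, where
\[
a_\pm=-g^{0j}\xi_j\pm|\xi|_h,\qquad|\xi|_h^2=h^{jk}\xi_j\xi_k .
\]
The spectral projections $\pi_\pm$ are smooth in $(g,\xi)$ and homogeneous of degree zero in $\xi\neq0$. Let $\rho_\la$ be a scalar $\la$-symbol, independent of $g$, which equals $1$ for $\la/8\le|\xi|\le8\la$. Put
\[
P^\la_\pm=\p_t-i\Op(a_\pm\rho_\la).
\]

\begin{lemma}\label{half}
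For $\la\ge2$ let $b_\la$ be a row of $\la$-symbols, independent of $g$ and supported in $\la/4\le|\xi|\le4\la$. Then $b_\la(D)\bu=u_\la^++u_\la^-$, where the functions $u_\la^\pm=\Op(b_\la\pi_\pm)\bu$ satisfy
\[
\sum_\la\|u_\la^\pm(t)\|_2^2\lesssim\|U(t)\|_2^2,\qquad\sum_\la\|P_\pm^\la u_\la^\pm\|_{L^2L^2}^2\lesssim\|U\|_{H^1_t}^2 .
\]
The same holds for a dual wave $\bv$, with $\pi_\pm^*$ and $V$ in place of $\pi_\pm$ and $U$.
\end{lemma}

\begin{proof}
The splitting and the first bound are immediate. With $\Pi=\Op(b_\la\pi_\pm)$, Lemma~\ref{para} gives
\[
P^\la_\pm\Pi\bu=\Pi\big((\p_t-\bA)\bu+\bR\bu\big)+[\p_t,\Pi]\bu+\Big(\Pi\sum_\nu\bA_\nu-i\Op(a_\pm\rho_\la)\Pi\Big)\bu .
\]
Only $\nu\approx\la$ contribute to the last operator. It is $O(1)$ by \eqref{calc}, \eqref{Anu} and the identity $\pi_\pm\ba=ia_\pm\pi_\pm$. This operator, $\Pi$ and $[\p_t,\Pi]$ see only frequencies $\approx\la$ of their arguments. Hence, by \eqref{prof}, the square sum at time $t$ is $\lesssim\|\p_tU\|_2^2+\kappa^2\|U\|_2^2$. Now integrate, using $\kappa\in L^2$ and $H^1(\R)\subset L^\infty$.

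For dual waves the argument is the same with $-\bA^*$ in place of $\bA$, since $\pi_\pm^*(-\ba^*)=ia_\pm\pi_\pm^*$.
\end{proof}

For the rest of this section fix $\mu\ge2$, $\la\ge C_0\mu$, $1\le d\le4\mu$ and three signs $\sigma_1,\sigma_2,\sigma_3$. All bounds are uniform in these parameters. For frequencies $|\xi|\approx\la$ and $|\zeta|\approx\mu$ set
\[
\alpha=\sqrt{d/\mu},\qquad\eta=\sigma_1\sigma_2\zeta,\qquad\omega=\frac\xi{|\xi|},\qquad\omega'=\frac\eta{|\eta|},\qquad z=\frac{\omega-\omega'}\alpha .
\]
The resonance function is
\[
\Phi=a_{\sigma_1}(\xi)+a_{\sigma_2}(\zeta)-a_{\sigma_3}(\xi+\zeta)=\sigma_1|\xi|_h+\sigma_2|\zeta|_h-\sigma_3|\xi+\zeta|_h .
\]

\begin{definition}
A symbol is \emph{angular} if $m(\xi,\zeta)=M(\xi/\la,\zeta/\mu,z)$, where $M$ is smooth with uniform bounds and is supported where its first two arguments have length in $[\frac14,4]$ and $|z|\le2$.
\end{definition}

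For any symbol $m$, possibly depending also on $(t,x)$, we write
\[
B_m(u,w)(x)=(2\pi)^{-8}\iint e^{ix\cdot(\xi+\zeta)}m\,\hat u(\xi)\hat w(\zeta)\,d\xi\,d\zeta .
\]

\begin{lemma}\label{symbols}
Let $m$ be angular.

a) The symbols $\alpha\la\,\p_{\xi_j}m$ and $\alpha\mu\,\p_{\zeta_j}m$ are angular. If $\ell$ is smooth and homogeneous of degree one, then
\begin{equation}\label{cancel}
\ell(\xi)\p_{\xi_j}m+\ell(\eta)\p_{\eta_j}m\quad\text{is angular.}
\end{equation}

b) If $m$ vanishes for $|z|\le\frac12$, then $m=d^{-1}\sum_kc_k\Phi m_k$, with $c_k$ as in \eqref{sep} and with angular symbols $m_k$ whose bounds decay rapidly in $k$.
\end{lemma}

Each of the two terms in \eqref{cancel} has size $\alpha^{-1}$. Their cancellation is what allows us to dispense with the Hamilton flow.

\begin{proof}
If $H$ is smooth on the sphere, we extend it smoothly to $\R^4$ and use the fundamental theorem of calculus to write
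\begin{equation}\label{had}
H(\omega)-H(\omega')=\alpha L(\omega,\omega')z,
\end{equation}
with a smooth matrix $L$.

a) The first claim is the chain rule. The vector field in \eqref{cancel} maps $\xi/\la$ and $\zeta/\mu$ to smooth functions of these variables. It maps $z$ to $\alpha^{-1}(H(\omega)-H(\omega'))$, where $H(\omega)=\ell(\omega)(e_j-\omega_j\omega)$. By \eqref{had} this equals $Lz$, which proves \eqref{cancel}.

b) Let $N=|\xi|_h+\sigma_1\sigma_2|\zeta|_h+|\xi+\zeta|_h$. Since $C_0$ is large, $N/\la$ is a smooth function of $(g,\xi/\la,\zeta/\mu)$ of size $\approx1$. If $\sigma_3=-\sigma_1$, then $\Phi=\sigma_1N$, and so $d/\Phi=\sigma_1(d/\la)(\la/N)$ is smooth with uniform bounds. If $\sigma_3=\sigma_1$, then expanding the squares gives
\[
\Phi=\sigma_2\frac{|\xi|_h|\zeta|_h}N\,\big|H(\omega)-H(\omega')\big|_h^2,\qquad H(\omega)=\frac\omega{|\omega|_h}.
\]
By \eqref{had}, $\Phi/d$ is a smooth function of $(g,\xi/\la,\zeta/\mu,z)$. Since $H$ is bi-Lipschitz, $|\Phi/d|\gtrsim1$ on the support of $m$. We invert $\Phi/d$ there by composing it with a smooth function which equals $1/y$ for $|y|\gtrsim1$. In both cases $dm/\Phi$ is a smooth function of $(g,\xi/\la,\zeta/\mu,z)$, and we apply \eqref{sep} to it.
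\end{proof}

\begin{lemma}\label{bounds}
If $m$ is angular, then at fixed time
\begin{align}
\|B_m(u,w)\|_2&\lesssim\mu^{5/4}d^{3/4}\,\|u\|_2\|w\|_2,\label{b2}\\
\|B_m(u,w)\|_2&\lesssim\mu^{5/4}d^{1/4}\,\|u\|_2\;\mu^{-5/6}\|w\|_6 .\label{b6}
\end{align}
Moreover, for a coefficient $c$,
\begin{align*}
B_m(cu,w)&=cB_m(u,w)-i\p_jc\,B_{\p_{\xi_j}m}(u,w)+E_1,\\
B_m(u,cw)&=cB_m(u,w)-i\p_jc\,B_{\p_{\zeta_j}m}(u,w)+E_2,
\end{align*}
where
\begin{equation}\label{rem}
(\alpha\la)^2\|E_1\|_2+(\alpha\mu)^2\|E_2\|_2\lesssim\kappa\,\mu^{5/4}d^{3/4}\|u\|_2\|w\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $m=\sum_\theta m_\theta$, using a smooth partition of unity in $\omega$ into caps of radius $\alpha$ with centers $\theta$. In the variables $\xi$ and $\zeta$, the symbol $m_\theta$ is a bump function on a product of boxes of sizes $\la\times(\alpha\la)^3$ and $\mu\times(\alpha\mu)^3$, with long sides parallel to $\theta$. Hence
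\[
B_{m_\theta}(u,w)(x)=\iint K_\theta(y,y')u(x-y)w(x-y')\,dy\,dy',
\]
where $|K_\theta(y,y')|\lesssim k_\la(y)k_\mu(y')$ and, for any fixed large $K$,
\[
k_\la(y)=\alpha^3\la^4(1+\la|y\cdot\theta|+\alpha\la|y\wedge\theta|)^{-K}.
\]
Let $\Gamma_\theta=\{\la/8\le|\xi|\le8\la,\ |\xi\wedge\theta|\le C\alpha\la\}$, and let $u_\theta$ be the Fourier projection of $u$ onto $\Gamma_\theta$. Then $B_{m_\theta}(u,w)$ depends only on $u_\theta$ and has Fourier support in $\Gamma_\theta$. By Young's inequality,
\[
\|B_{m_\theta}(u,w)\|_2\lesssim\big\|k_\la*|u_\theta|\big\|_2\big\|k_\mu*|w|\big\|_\infty\lesssim(\alpha^3\mu^4)^{1/r}\|u_\theta\|_2\|w\|_r .
\]
The sets $\Gamma_\theta$ have bounded overlap, so we may sum in $\ell^2$. Since $\alpha^3\mu^4=d^{3/2}\mu^{5/2}$, the choices $r=2$ and $r=6$ give \eqref{b2} and \eqref{b6}.

To prove \eqref{rem}, split $c=c_{lo}+c_{hi}$ at the spatial frequency $\alpha\la/100$. We have $\|c_{hi}\|_\infty\lesssim(\alpha\la)^{-2}\kappa$ and $\|\nabla_xc_{hi}\|_\infty\lesssim(\alpha\la)^{-1}\kappa$. So for $c_{hi}$ each of the three terms which make up $E_1$ or $E_2$ is bounded separately, by \eqref{b2} and Lemma~\ref{symbols}(a).

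For $c_{lo}$, the contribution of $m_\theta$ to $E_1$ is the integral above with the additional factor
\[
c_{lo}(x-y)-c_{lo}(x)+y\cdot\nabla_xc_{lo}(x)=O(\kappa|y|^2).
\]
This contribution still depends only on $u_\theta$, and still has Fourier support in $\Gamma_\theta$. Also $(\alpha\la)^2|y|^2k_\la(y)$ is bounded by a kernel of the same form as $k_\la$. The proof of \eqref{b2} therefore applies and gains $\kappa(\alpha\la)^{-2}$. For $E_2$ we use $y'$ and $k_\mu$ instead.
\end{proof}

We can now state the normal form identity. Let $P_1=P^\la_{\sigma_1}$, $P_2=P^\mu_{\sigma_2}$ and $P_3=P^\la_{\sigma_3}$.

\begin{lemma}\label{leib}
If $m$ is angular and $u,w\in H^1(J;L^2)$, then
\begin{equation}\label{nf}
iB_{\Phi m}(u,w)=P_3B_m(u,w)-B_m(P_1u,w)-B_m(u,P_2w)+E,
\end{equation}
where $\|E\|_2\lesssim\kappa\,\mu^{5/4}d^{3/4}\|u\|_2\|w\|_2$ at almost every time.
\end{lemma}

\begin{proof}
The time derivatives on the right cancel. The spatial part of $P_3$ multiplies the symbol $m$ by exactly $-ia_{\sigma_3}(\xi+\zeta)$. For the other two terms, observe that $a_{\sigma_2}(\zeta)=\sigma_1\sigma_2a_{\sigma_1}(\eta)$. By \eqref{sep} we may thus replace $a_{\sigma_1}(\xi)$ and $a_{\sigma_2}(\zeta)$ by $c\,\ell(\xi)$ and $c\,\sigma_1\sigma_2\ell(\eta)$, with the same coefficient $c$ and the same $\ell$, homogeneous of degree one.

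Move $c$ outside $B_m$ by Lemma~\ref{bounds}. The leading terms complete $iB_{\Phi m}$. The two first order terms add up to $\p_jc$ times the multiplier with symbol \eqref{cancel}, and this is bounded by \eqref{b2}. The remainders are bounded by \eqref{rem}, because
\[
\la(\alpha\la)^{-2}+\mu(\alpha\mu)^{-2}\le2/d\le2 .\qedhere
\]
\end{proof}

\section{Proof of the trilinear estimate \eqref{tri}}\label{last}

If $\mu=1$, then $\|w\|_{L^\infty L^\infty}\lesssim1$ and \eqref{tri} follows from the Cauchy--Schwarz inequality. Assume that $\mu\ge2$.

{\bf Step 1: decomposition in angle.} Split $u_\la$, $w$ and $v_\la$ into half-waves by Lemma~\ref{half}. Since $u_\la=\tilde S_\la u_\la$ and $w=\tilde S_\mu w$, we have
\[
u_\la w=\sum_{\sigma_1,\sigma_2}\sum_{d\le4\mu}B_m(u_\la^{\sigma_1},w^{\sigma_2}),\qquad m=\tilde s_\la(|\xi|)\,\tilde s_\mu(|\zeta|)\,s_d(\mu|\omega-\omega'|^2).
\]
As $\mu|\omega-\omega'|^2=d|z|^2$, the symbol $m$ is angular. For $d\ge2$ it vanishes when $|z|\le\frac12$.

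Fix $d$ and the three signs. From now on $w$ stands for $w^{\sigma_2}$, while $u$, $v$, $f$ stand for the sequences $(u_\la^{\sigma_1})$, $(v_\la^{\sigma_3})$, $(f_\la)$. Operators and products act termwise, and the spatial $L^2$ norm and inner product include the sum over $\la$. The fixed time bounds of Lemmas~\ref{bounds} and~\ref{leib} remain valid in this notation, because they are uniform in $\la$. We write $\|\cdot\|$ for the $L^2L^2$ norm. It suffices to show that
\begin{equation}\label{goal}
\Big|\int\langle B_m(u,w),\bar fv\rangle\,dt\Big|\lesssim\mu^{5/4}d^\ep .
\end{equation}
For $d=1$ this follows from \eqref{b2}, so let $d\ge2$.

{\bf Step 2: regularization on the scale $d^{-1}$.} Convolve the profiles $U,W,V$ in time with a mollifier supported in $|t|\le\frac1{4d}$. Denote the result by a prime, and let $u',w',v'$ be the corresponding half-waves. For a profile in the unit ball of $H^\theta_t$, $0\le\theta\le1$, Plancherel's theorem gives
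\[
\|U'\|_{H_t^\theta}\lesssim1,\qquad\|U-U'\|_{H^0_t}\lesssim d^{-\theta},\qquad\|U'\|_{H^1_t}\lesssim d^{1-\theta}.
\]
By Lemma~\ref{half} and Corollary~\ref{emb}, the functions $u,w,u',w'$ are bounded in $L^\infty L^2$, and
\begin{equation}\label{uw}
\begin{gathered}
\|u-u'\|+\|w-w'\|\lesssim d^{-3/4},\qquad\|P_1u'\|+\|P_2w'\|\lesssim d^{1/4},\\
\|w'\|_{L^2L^6}\lesssim\mu^{5/6}.
\end{gathered}
\end{equation}

Extend $f$ to be constant in time outside $J$, and let $f'$ be its space-time mollification on the scale $d^{-1}$. Then $|f-f'|\lesssim d^{-1/4}$ and $|\p f'|\lesssim d^{3/4}$, uniformly in $\la$. The function $y=\bar f'v'$ vanishes near the endpoints of $J$. By Lemma~\ref{half} and \eqref{calc},
\begin{equation}\label{y}
\|\bar fv\|+\|y\|\lesssim1,\qquad\|\bar fv-y\|\lesssim d^{-1/4+\ep},\qquad\|P_3y\|\lesssim d^{3/4+\ep}.
\end{equation}

From \eqref{b2}, \eqref{b6} and \eqref{uw} we obtain, for every angular symbol $m$,
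\begin{equation}\label{B}
\|B_m(u,w)-B_m(u',w')\|\lesssim\mu^{5/4},\qquad\|B_m(u',w')\|\lesssim\mu^{5/4}d^{1/4}.
\end{equation}
By the first bound we may replace $(u,w)$ by $(u',w')$ in \eqref{goal}. By the second bound and \eqref{y} we may then replace $\bar fv$ by $y$. It remains to estimate $\int\langle B_m(u',w'),y\rangle\,dt$.

{\bf Step 3: integration by parts.} By Lemma~\ref{symbols}(b), it is enough to prove that
\[
I=\int\langle B_{\Phi m}(u',w'),\bar cy\rangle\,dt\quad\text{satisfies}\quad|I|\lesssim\mu^{5/4}d^{1+\ep},
\]
for every angular symbol $m$ and every coefficient $c$. Insert \eqref{nf} and move $P_3$ onto $\bar cy$. There are no boundary terms, so
\[
|I|\lesssim\|B_m(u',w')\|\,\|P_3^*(\bar cy)\|+\big(\|B_m(P_1u',w')\|+\|B_m(u',P_2w')\|+\|E\|\big)\|y\| .
\]
By \eqref{calc} we have $P_3^*=-P_3+O(1)$ and $[P_3,\bar c]=O(1)$. Hence \eqref{y} and \eqref{B} bound the first term by $\mu^{5/4}d^{1/4}\cdot d^{3/4+\ep}$. By \eqref{b2} and \eqref{uw}, the terms with $P_1$ and $P_2$ are $\lesssim\mu^{5/4}d^{3/4}\cdot d^{1/4}$. Finally, $\|E\|\lesssim\mu^{5/4}d^{3/4}$ because $\kappa\in L^2$.

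This proves \eqref{goal}. Summing over $d\le4\mu$ gives Proposition~\ref{key}, and with it Theorem~\ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{AIT} A. Ai, M. Ifrim and D. Tataru, \emph{The time-like minimal surface equation in Minkowski space: low regularity solutions}, Invent. Math. \textbf{235} (2024); arXiv:2110.15296.

\bibitem{B} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I}, Geom. Funct. Anal. \textbf{3} (1993), 107--156.

\bibitem{CM} R. Coifman and Y. Meyer, \emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque \textbf{57} (1978).

\bibitem{FK} D. Foschi and S. Klainerman, \emph{Bilinear space-time estimates for homogeneous wave equations}, Ann. Sci. \'Ecole Norm. Sup. \textbf{33} (2000), 211--274.

\bibitem{GJT} C. Gavrus, C. Jao and D. Tataru, \emph{Wave maps on $(1+2)$-dimensional curved spacetimes}, Anal. PDE \textbf{14} (2021); arXiv:1810.05632.

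\bibitem{G} D.-A. Geba, \emph{A remark on an equation of wave maps type with variable coefficients}, Math. Res. Lett. \textbf{16} (2009).

\bibitem{GT} D.-A. Geba and D. Tataru, \emph{Gradient NLW on curved background in $4+1$ dimensions}, Int. Math. Res. Not. (2008); arXiv:0802.3870.

\bibitem{GTV} J. Ginibre, Y. Tsutsumi and G. Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. \textbf{151} (1997), 384--436.

\bibitem{L} H. Lindblad, \emph{Counterexamples to local existence for semi-linear wave equations}, Amer. J. Math. \textbf{118} (1996), 1--16.

\bibitem{Sh} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 685--696.

\bibitem{ST} H. Smith and D. Tataru, \emph{Sharp local well-posedness results for the nonlinear wave equation}, Ann. of Math. \textbf{162} (2005), 291--366.

\bibitem{Tao} T. Tao, \emph{Multilinear weighted convolution of $L^2$ functions, and applications to nonlinear dispersive equations}, Amer. J. Math. \textbf{123} (2001), 839--908.

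\bibitem{T1} D. Tataru, \emph{On the equation $\Box u=|\nabla u|^2$ in $5+1$ dimensions}, Math. Res. Lett. \textbf{6} (1999), 469--485.

\bibitem{T2} D. Tataru, \emph{Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients III}, J. Amer. Math. Soc. \textbf{15} (2002), 419--442.

\end{thebibliography}
\end{document}
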